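\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\providecommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{An explicit counterexample to mass balance\\ for vector measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Ciosmak's theorem that the mass balance condition, conjectured by Klartag, fails for vector measures. Our measure has density $(\cos 2x_1,\sin 2x_1)$ on a box. One integration by parts shows that $(\cos x_1,\sin x_1)$ is an optimal potential. This map strictly shortens all distances, so every Borel set is a transport set. We show also that the measure has no optimal transport at all, and that mass balance fails for each of its optimal potentials. Finally, we shorten the proof of Ciosmak's extension of the theorem to other norms and other classes of potentials.
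\end{abstract}

\section{Introduction}

This note concerns the mass balance condition in optimal transport of vector measures. We begin with the scalar case, in which the condition holds.

\subsection{Optimal transport}

Let $\mu_1,\mu_2$ be absolutely continuous probability measures on $\R^n$ with finite first moments. By the Kantorovich--Rubinstein formula, the least average distance needed to move $\mu_1$ onto $\mu_2$ is the maximum of $\int v\,d(\mu_1-\mu_2)$ over $1$-Lipschitz functions $v$. Mass travels only along the transport rays of a maximiser, that is, the maximal segments on which it is an isometry. In consequence, $\mu_1$ and $\mu_2$ agree on each Borel union of rays. This is the \emph{mass balance condition}. It appears in the solution of the Monge problem by Evans and Gangbo \cite{EG}, and it underlies Klartag's localisation technique on Riemannian manifolds \cite{Klartag}.

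\subsection{Vector measures and the conjecture of Klartag}\label{ssec:vector}

With a view to localisation with several constraints, Klartag \cite[Chapter 6]{Klartag} proposed a vector-valued version of this picture. The corresponding transport problem was developed by Ciosmak \cite{Ciosmak}, whose terminology we adopt; see also \cite{Leaves} for the associated partitions of $\R^n$.

Norms are Euclidean unless stated otherwise, and $\lambda$ is the Lebesgue measure. Vector measures are Borel and have finite total variation, denoted by $\norm{\nu}$. Let $\mathcal{W}(\R^n,\R^m)$ consist of the $\R^m$-valued measures $\nu$ on $\R^n$ with $\nu(\R^n)=0$ and $\int\norm{x}\,d\norm{\nu}(x)<\infty$. An \emph{optimal potential} of $\nu$ is a maximiser in
\begin{equation}\label{eqn:dual}
\sup\Big\{\int_{\R^n}\langle v,d\nu\rangle\mid v\colon\R^n\to\R^m\text{ is }1\text{-Lipschitz}\Big\}.
\end{equation}
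Let $\Gamma(\nu)$ consist of the $\R^m$-valued measures $\rho$ on $\R^n\times\R^n$ whose marginals satisfy $\mathrm{P}_1\rho-\mathrm{P}_2\rho=\nu$. An \emph{optimal transport} for $\nu$ is an element of $\Gamma(\nu)$ that minimises the cost
\begin{equation*}
c(\rho)=\int_{\R^n\times\R^n}\norm{x-y}\,d\norm{\rho}(x,y).
\end{equation*}
The \emph{leaves} of a $1$-Lipschitz map $v$ are the maximal sets on which $v$ preserves distances. A Borel set $A$ is a \emph{transport set} of $v$ if, whenever $x\in A$ lies in exactly one leaf and $\norm{v(x)-v(y)}=\norm{x-y}$, also $y\in A$.

The conjecture says that an absolutely continuous $\nu\in\mathcal{W}(\R^n,\R^m)$ vanishes on the transport sets of its optimal potential. Ciosmak \cite[Theorem 5]{Ciosmak} disproved it for $m>1$. He deduced that there need not be an optimal transport whose total variation has absolutely continuous marginals.

His proof, the only earlier one known to us, is by contradiction. The conjecture is applied to measures spread over $m+1$ small balls, and the balls are shrunk to points. Compactness and stability of optimal potentials yield a potential that is isometric on the centres. This is ruled out by solving the limiting atomic problem, with the help of the Kirszbraun theorem. The statement about optimal transports uses, in addition, a duality theorem, a conditional mass balance theorem, and the fact from \cite{Leaves} that almost every point lies in only one leaf.

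We prove the same theorem, Theorem \ref{thm:main} below, without any of these tools. The idea is to choose the potential first. A curve traversed with unit speed saturates the Lipschitz constraint infinitesimally, and this suffices to make it optimal for a non-zero measure. Leaves, however, are defined by chords, and each chord of a circle is shorter than its arc. All leaves are then points, and the only measure that satisfies mass balance is zero.

The integration by parts that we use is the easy half of the duality in Beckmann's divergence formulation of optimal transport \cite{Beckmann}. That formulation was extended to vector measures in \cite{Divergence}, where possible non-existence of optimal transports is also mentioned. Curves play a similar r\^ole in the theory of Michell trusses, where optimal stresses may be carried by curved lines rather than straight bars; see Bouchitt\'e, Gangbo and Seppecher \cite{BGS}. The gap between chords and arcs is also a known source of maps that do not attain their Lipschitz constant; see e.g. \cite{CGMR}.

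Ciosmak showed further that one cannot save the conjecture by restricting (\ref{eqn:dual}) to a smaller class of maps, unless these are all affine \cite[Theorem 6]{Ciosmak}. We include a short proof in Theorem \ref{thm:general}. It keeps his idea of testing on three small balls, but requires no convergence of potentials.

\subsection{Outline of the paper}

In Section \ref{sec:example} we define the measure, find an optimal potential (Proposition \ref{pro:potential}) and show that there is no optimal transport (Proposition \ref{pro:plan}).

Section \ref{sec:balance} opens with the main result, Theorem \ref{thm:main}, which follows at once. Two complements come after it: Proposition \ref{pro:every} treats all optimal potentials of our measure, and Theorem \ref{thm:general} treats general norms and classes of potentials.

\section{Optimal transport of an explicit vector measure}\label{sec:example}

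Fix $n\geq1$ and $m\geq2$. We write $e_1,e_2,\dotsc$ for the standard basis vectors of both $\R^n$ and $\R^m$.

\begin{definition}\label{def:mu}
Let $\gamma(t)=(\cos t,\sin t,0,\dotsc,0)\in\R^m$ and $Q=[-\frac\pi2,\frac\pi2]\times[0,1]^{n-1}$. For $x\in\R^n$ put
\begin{equation*}
u(x)=\gamma(x_1),\qquad f(x)=\gamma(2x_1)\mathbf{1}_Q(x),
\end{equation*}
and let $\mu=f\lambda$ be the measure with density $f$.
\end{definition}

Since $\gamma(2t)$ is integrated over a full period, $\mu(\R^n)=0$. Thus $\mu\in\mathcal{W}(\R^n,\R^m)$. Moreover,
\begin{equation}\label{eqn:chord}
\norm{u(x)-u(y)}=2\Big\lvert\sin\frac{x_1-y_1}{2}\Big\rvert<\norm{x-y}\quad\text{whenever }x\neq y.
\end{equation}

\begin{proposition}\label{pro:potential}
The map $u$ is an optimal potential of $\mu$, and $\int\langle u,d\mu\rangle=2$.
\end{proposition}
\begin{proof}
The function $\cos(t)\gamma'(t)=(-\sin t\cos t,\cos^2t,0,\dotsc,0)$ has derivative $-\gamma(2t)$ and vanishes at $t=\pm\frac\pi2$. Let $v\colon\R^n\to\R^m$ be $1$-Lipschitz. It is absolutely continuous on each line, so we may integrate by parts in $x_1$:
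\begin{equation}\label{eqn:parts}
\int_{\R^n}\langle v,d\mu\rangle=\int_Q\cos(x_1)\,\langle\partial_1v(x),\gamma'(x_1)\rangle\,dx\leq\int_Q\cos(x_1)\,dx=2.
\end{equation}
Here we used $\norm{\partial_1v}\leq1$ and $\norm{\gamma'}=1$. The map $u$ is $1$-Lipschitz by (\ref{eqn:chord}), and it gives equality, as $\partial_1u(x)=\gamma'(x_1)$.
\end{proof}

This proposition and (\ref{eqn:chord}) already disprove the conjecture. The next one is needed only for the statement about optimal transports.

\begin{proposition}\label{pro:plan}
The infimum of $c$ over $\Gamma(\mu)$ equals $2$ and is not attained.
\end{proposition}
\begin{proof}
Let $\rho\in\Gamma(\mu)$. As $\mu\neq0$, the marginals of $\rho$ differ, so $\rho$ is not concentrated on the diagonal. Hence, by (\ref{eqn:chord}),
\begin{equation*}
2=\int\langle u(x)-u(y),d\rho(x,y)\rangle\leq\int\norm{u(x)-u(y)}\,d\norm{\rho}(x,y)<c(\rho).
\end{equation*}

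To approach the value $2$ we transport in short steps. For $0<h\leq1$ put
\begin{equation*}
F(x)=\cos(x_1)\gamma'(x_1)\mathbf{1}_Q(x),\qquad f_h(x)=\frac{F(x-he_1)-F(x)}{h}.
\end{equation*}
On each line parallel to $e_1$ the map $F$ is $1$-Lipschitz, with derivative $-f$ except at two points at most. Thus $\norm{f_h}\leq1$, and $f_h\to f$ almost everywhere as $h\to0$. All $f_h$ have integral zero and vanish outside a common bounded set.

Let $\sigma_h$ be the image of $h^{-1}F\lambda$ under the map $x\mapsto(x+he_1,x)$. Then $\mathrm{P}_1\sigma_h-\mathrm{P}_2\sigma_h=f_h\lambda$ and $c(\sigma_h)=\int\norm{F}\,d\lambda=2$. Let $\tau_h$ be the image of $(f-f_h)\lambda$ under $x\mapsto(x,0)$. Its marginals are $(f-f_h)\lambda$ and zero. Therefore $\sigma_h+\tau_h\in\Gamma(\mu)$, and
\begin{equation*}
c(\sigma_h+\tau_h)\leq2+\int_{\R^n}\norm{x}\,\norm{f(x)-f_h(x)}\,dx.
\end{equation*}
The last integral tends to zero by dominated convergence.
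\end{proof}

\section{Failure of the mass balance condition}\label{sec:balance}

The following theorem contains \cite[Theorem 5]{Ciosmak}.

\begin{theorem}\label{thm:main}
Let $n\geq1$ and $m>1$. There are an absolutely continuous measure $\mu\in\mathcal{W}(\R^n,\R^m)$, an optimal potential $u$ of $\mu$ and a transport set $K$ of $u$ such that $\mu(K)\neq0$.

Moreover, $\mu$ has no optimal transport. In particular, it has no optimal transport $\rho$ with $\mathrm{P}_1\norm{\rho}\ll\lambda$ and $\mathrm{P}_2\norm{\rho}\ll\lambda$.
\end{theorem}
\begin{proof}
Take $\mu$ and $u$ from Definition \ref{def:mu}. By Proposition \ref{pro:potential}, $u$ is an optimal potential of $\mu$. By (\ref{eqn:chord}), its leaves are the singletons, and every Borel set is a transport set. For $K=\{x\in Q\mid x_1\geq0\}$ we have
\begin{equation}\label{eqn:half}
\mu(K)=\int_0^{\pi/2}\gamma(2t)\,dt=e_2\neq0.
\end{equation}
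The second assertion follows from Proposition \ref{pro:plan}.
\end{proof}

\begin{remark}
The density may be taken smooth. Let $\gamma\colon\R\to\R^m$ be any smooth curve of unit speed with no straight subarc, and let $\varphi\geq0$ be a non-zero, smooth, compactly supported function on $\R^n$. Put $u(x)=\gamma(x_1)$, $F(x)=\varphi(x)\gamma'(x_1)$ and $f=-\partial_1F$. Then $f\neq0$, the map $u$ strictly shortens distances, and the proofs in Section \ref{sec:example} apply with $\int\varphi\,d\lambda$ in place of $2$. For $m=1$ there is no such curve.
\end{remark}

The proof in \cite{Ciosmak} gives slightly more than is stated there: mass balance fails whichever optimal potential is chosen. We now check this for our measure. The following lemma holds for arbitrary norms.

\begin{lemma}\label{lem:union}
Let $v\colon\R^n\to\R^m$ be $1$-Lipschitz. Every Borel union of leaves of $v$ is a transport set. In particular, for each compact $K\subset\R^n$ the set
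\begin{equation*}
K^v=\big\{y\in\R^n\mid\norm{v(x)-v(y)}=\norm{x-y}\text{ for some }x\in K\big\}
\end{equation*}
is a transport set that contains $K$.
\end{lemma}
\begin{proof}
By Zorn's lemma, two points $x,y$ satisfy $\norm{v(x)-v(y)}=\norm{x-y}$ if and only if they share a leaf. If $x$ lies in only one leaf, then any union of leaves that contains $x$ contains that leaf, and so contains every such $y$. This proves the first claim. The set $K^v$ is the union of the leaves that meet $K$, and it is closed because $K$ is compact.
\end{proof}

\begin{proposition}\label{pro:every}
Every optimal potential $v$ of the measure $\mu$ of Definition \ref{def:mu} has a transport set $A$ with $\mu(A)=e_2$.
\end{proposition}
\begin{proof}
Equality in (\ref{eqn:parts}) forces $\partial_1v(x)=\gamma'(x_1)$ almost everywhere in $Q$. By Fubini's theorem and continuity,
\begin{equation*}
v(t,x')=\gamma(t)+w(x')\quad\text{for all }(t,x')\in Q,
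\end{equation*}
where $w(x')=v(0,x')-\gamma(0)$ is Lipschitz. If $n=1$, then $w$ is a constant.

If $n>1$, then $w$ is differentiable at almost every $x'\in(0,1)^{n-1}$, by Rademacher's theorem. For such $x'$ and $j\geq2$, differentiating $v$ in the direction $e_1+se_j$ gives
\begin{equation*}
\norm{\gamma'(t)+s\,\partial_jw(x')}^2\leq1+s^2\quad\text{for all }s\in\R\text{ and }\lvert t\rvert<\tfrac\pi2.
\end{equation*}
There is equality at $s=0$, so the term linear in $s$ vanishes: $\langle\gamma'(t),\partial_jw(x')\rangle=0$. The vectors $\gamma'(t)$ span the plane of $e_1,e_2$. Hence the first two coordinates of $w$ are constant.

In both cases, for $x=(x_1,x')$ and $y=(y_1,y')$ in $Q$ with $x_1\neq y_1$,
\begin{equation*}
\norm{v(x)-v(y)}^2=\norm{\gamma(x_1)-\gamma(y_1)}^2+\norm{v(0,x')-v(0,y')}^2<\norm{x-y}^2.
\end{equation*}
So the set $K$ in (\ref{eqn:half}) satisfies $K^v\cap Q=K$. By Lemma \ref{lem:union} we may take $A=K^v$.
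\end{proof}

We turn to the general setting. Equip $\R^n$ and $\R^m$ with any norms, and define leaves and transport sets as in Subsection \ref{ssec:vector}. Given a family $\mathcal{F}$ of $1$-Lipschitz maps from $\R^n$ to $\R^m$, an \emph{$\mathcal{F}$-optimal potential} of $\nu$ is a maximiser of $\int\langle v,d\nu\rangle$ over $v\in\mathcal{F}$. We say that $v$ \emph{balances} $\nu$ if $\nu(A)=0$ for all transport sets $A$ of $v$. We first describe this condition for affine maps.

\begin{lemma}\label{lem:affine}
Let $v(x)=Tx+b$ be an affine $1$-Lipschitz map, and let $V$ be a maximal subspace on which $T$ preserves the norm. If $v$ balances $\nu$, then $\nu$ vanishes on every Borel union of translates of $V$. For Euclidean norms the converse holds too.
\end{lemma}
\begin{proof}
The map $v$ is an isometry on each translate $x+V$. If it is an isometry on $(x+V)\cup\{y\}$, then by homogeneity $T$ preserves the norm on $V+\R(y-x)$, whence $y\in x+V$. So each translate of $V$ is a leaf, and Lemma \ref{lem:union} gives the first claim.

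For Euclidean norms, $\norm{h}^2-\norm{Th}^2$ is a non-negative quadratic form. Its zero set is a subspace, hence equals $V$. Thus the translates of $V$ are the only leaves. They are disjoint, so each transport set is a union of them.
\end{proof}

\begin{theorem}\label{thm:general}
Let $m>1$, and let the norm on $\R^m$ be strictly convex. Suppose that every absolutely continuous $\nu\in\mathcal{W}(\R^n,\R^m)$ has an $\mathcal{F}$-optimal potential that balances it. Then:
\begin{enumerate}[i)]
\item every map in $\mathcal{F}$ is affine;
\item some map in $\mathcal{F}$ is an isometry on all of $\R^n$; in particular, if $m\leq n$, then $m=n$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\beta_{a,r}$ be the uniform probability measure on the closed ball $B(a,r)$.

i) Fix $x\neq y$ in $\R^n$, let $z$ be their midpoint, and write $Dv=v(x)+v(y)-2v(z)$. Fix a non-zero $p\in\R^m$. As $m>1$, we may choose $q\in\R^m$ linearly independent of $p$. For $0<\epsilon\leq1$ set
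\begin{equation*}
\nu_\epsilon=(\beta_{x,\epsilon}+\beta_{y,\epsilon}-2\beta_{z,\epsilon})\,p+\epsilon(\beta_{x,\epsilon}-\beta_{y,\epsilon})\,q.
\end{equation*}
The mean of a $1$-Lipschitz map $v$ over $B(a,\epsilon)$ is within $\epsilon$ of $v(a)$. Hence, uniformly in such $v$,
\begin{equation}\label{eqn:second}
\int_{\R^n}\langle v,d\nu_\epsilon\rangle=\langle Dv,p\rangle+O(\epsilon).
\end{equation}
Let $v_\epsilon$ be an $\mathcal{F}$-optimal potential of $\nu_\epsilon$ that balances it, and let $A=B(x,\epsilon)^{v_\epsilon}$ be the transport set of Lemma \ref{lem:union}. The coefficient of $q$ in the equation $\nu_\epsilon(A)=0$ gives $\beta_{y,\epsilon}(A)=\beta_{x,\epsilon}(A)=1$. So $v_\epsilon$ preserves the distance between some point of $B(x,\epsilon)$ and some point of $B(y,\epsilon)$, and therefore
\begin{equation*}
\norm{v_\epsilon(x)-v_\epsilon(y)}\geq\norm{x-y}-4\epsilon.
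\end{equation*}
The vectors $a_\epsilon=v_\epsilon(x)-v_\epsilon(z)$ and $b_\epsilon=v_\epsilon(z)-v_\epsilon(y)$ have norm at most $r=\frac12\norm{x-y}$, while $\norm{a_\epsilon+b_\epsilon}\to2r$ as $\epsilon\to0$. By strict convexity, each limit point $(a,b)$ of $(a_\epsilon,b_\epsilon)$ has $a=b$. Thus $Dv_\epsilon=a_\epsilon-b_\epsilon\to0$.

For any $v\in\mathcal{F}$, optimality of $v_\epsilon$ and (\ref{eqn:second}) give $\langle Dv,p\rangle\leq\langle Dv_\epsilon,p\rangle+O(\epsilon)$. Hence $\langle Dv,p\rangle\leq0$. As $p$ was arbitrary, $Dv=0$. So $v$ is continuous and preserves midpoints, which means that it is affine.

ii) Let $v\in\mathcal{F}$ balance $\nu=(\beta_{0,2}-\beta_{0,1})e_1$. By i) it is affine; let $V$ be as in Lemma \ref{lem:affine}. If $V\neq\R^n$, choose a linear functional $\ell$ of norm one that vanishes on $V$. The half-space $\{\ell>1\}$ is a union of translates of $V$. It misses $B(0,1)$ and meets $B(0,2)$ in a set of positive volume. Its $\nu$-measure is thus non-zero, contrary to Lemma \ref{lem:affine}. Hence $V=\R^n$.
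\end{proof}

\begin{remark}
Theorem \ref{thm:general} and Lemma \ref{lem:affine} give all the conclusions of \cite[Theorem 6]{Ciosmak}. There, all $\mathcal{F}$-optimal potentials are assumed to balance their measures, and their existence is inferred from closedness of $\mathcal{F}$ under locally uniform convergence. The Arzel\`a--Ascoli theorem justifies this when $\{v-v(0)\mid v\in\mathcal{F}\}$ is non-empty and closed, and then our hypothesis holds.

Some such reading of closedness is necessary. If $(v_k)_{k=1}^\infty$ is dense among the $1$-Lipschitz maps that vanish at the origin, then the family $\{ke_1+(1-\frac1k)v_k\mid k\geq1\}$ is closed and contains non-affine maps, yet no non-zero measure has an optimal potential in it. For this reason we assume existence directly.
\end{remark}

\begin{thebibliography}{9}

\bibitem{Beckmann}
Beckmann, M.: A continuous model of transportation. Econometrica \textbf{20}, 643--660 (1952)

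\bibitem{BGS}
Bouchitt\'e, G., Gangbo, W., Seppecher, P.: Michell trusses and lines of principal action. Math. Models Methods Appl. Sci. \textbf{18}(9), 1571--1603 (2008)

\bibitem{CGMR}
Chiclana, R., Garc\'ia-Lirola, L.C., Mart\'in, M., Rueda Zoca, A.: Examples and applications of the density of strongly norm attaining Lipschitz maps. arXiv:1907.07698 (2019)

\bibitem{Leaves}
Ciosmak, K.J.: Leaves decompositions in Euclidean spaces. J. Math. Pures Appl. \textbf{154}, 212--244 (2021). arXiv:2108.07193

\bibitem{Divergence}
Ciosmak, K.J.: Matrix H\"older's inequality and divergence formulation of optimal transport of vector measures. SIAM J. Math. Anal. \textbf{53}(6), 6932--6958 (2021). arXiv:2109.06588

\bibitem{Ciosmak}
Ciosmak, K.J.: Optimal transport of vector measures. Calc. Var. Partial Differential Equations \textbf{60} (2021). arXiv:2108.07201

\bibitem{EG}
Evans, L.C., Gangbo, W.: Differential equations methods for the Monge--Kantorovich mass transfer problem. Mem. Amer. Math. Soc. \textbf{137}(653) (1999)

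\bibitem{Klartag}
Klartag, B.: Needle decompositions in Riemannian geometry. Mem. Amer. Math. Soc. \textbf{249}(1180) (2017)

\end{thebibliography}

\end{document}
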